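\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{theorem}{Theorem}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lab}{\mathcal{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pA}{\mathsf{A}}
\newcommand{\pB}{\mathsf{B}}
\newcommand{\del}{\partial}
\newcommand{\rb}{\bar r}
\newcommand{\ub}{\bar u}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}{\Large\bf
Adaptive patches and geodesic slicing of\\[3mm]
the entire maximal development\\[3mm]
in 3+1 dimensions}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}\large\bf Abstract\end{center}

\noindent
We construct a fully discrete 3+1 scheme for the vacuum Einstein equations
that uses geodesic slicing on overlapping patches, which it places by itself.
For arbitrary smooth initial data on a domain in $\R^3$, we prove that the
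scheme converges on every compact subset of the maximal Cauchy development.
The cost is polynomial in the resolution $N$. The error is smaller than any
power of $1/N$, and is $O(e^{-a\sqrt N})$ for analytic spacetimes. In
particular, geodesically sliced Schwarzschild spacetime is obtained for any
proper time and arbitrarily close to the singularity, with no horizon finder
and no excision boundary.

\medskip
\noindent
PACS numbers: 04.25.D-, 04.20.Ex, 02.70.Hm

\section{Introduction}

Quite apart from the size of the computer, the numerical evolution of a black
hole can come to an end in two ways. The slices may run into the singularity,
or the coordinates may break down where the geometry is perfectly regular.
Geodesic slicing, that is unit lapse and zero shift, is the simplest gauge
available, and it is exposed to both dangers. It is therefore a good place to
ask whether adaptivity can do the job that is usually given to a carefully
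chosen gauge.

Br\"ugmann \cite{Br} applied the adaptive mesh refinement of Berger and Oliger
\cite{BeOl} to geodesically sliced Schwarzschild spacetime in 3+1 dimensions,
following uniform grid work by Anninos et al.\ \cite{An}. With the apparent
horizon as inner boundary he reached a proper time of about $6M$, in good
agreement with the exact metric. He also proposed `numerical relativity on
patches'. The grids would be nearly flat charts, which may be boosted, may
overlap, and need not have a parent. He argued that this could in principle
cure the defects of geodesic slicing, but left the proposal as a thought
experiment.

The subject has since taken a different route. Generalized harmonic coordinates
with excision \cite{Pr} and moving punctures \cite{MP}, combined with mesh
refinement \cite{BAM}, give long evolutions of single and binary black holes.
Multipatch codes work with an atlas supplied by the user \cite{multi}. Closest
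in spirit to the patch proposal is Brewin's smooth lattice method, which
evolves curvature in local Riemann normal frames \cite{Brewin}. The evidence for
the success of these methods is mainly numerical. The convergence theorems that
one can apply to them, beginning with Strang's \cite{St} and reviewed in
\cite{SaTi}, assume that a smooth solution exists {\em in the chosen
coordinates} on the region to be computed. This assumption can fail even in
flat spacetime \cite{Al}.

What one would like to compute is the maximal globally hyperbolic development
of the data \cite{CBG}. Sbierski has constructed it without Zorn's lemma
\cite{Sb}, but by gluing together all developments, which is not a numerical
procedure. We know of no published scheme that has been proved to converge on
all of it. Two difficulties stand in the way of a patch method.

First, the manifold is not known in advance. The code has to recognize when two
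patches describe the same event, and it has to assemble the data for a new
patch from several old ones.

Second, the code does not know where spacetime ends. It must not get stuck
before the end. It must also not step past the end, where the solution may be
singular or not unique.

We resolve both difficulties. Events are identified by freely falling test
particles, which we call tracers. Their initial position, initial velocity and
proper time provide labels that stay regular when the particles cross. A trial
patch is specified by an affine family of such labels. It is accepted if
existing patches supply its data and these data are nearly flat. We prove that
this rule neither stalls nor leaves the maximal development.

Let us state the outcome. The scheme has one parameter, the resolution $N$, and
takes a number of operations polynomial in $N$. On every compact subset of the
maximal development of any smooth vacuum data on a domain in $\R^3$, its error
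is $O(N^{-k})$ for all $k$. For analytic spacetimes the error is
$O(e^{-a\sqrt N})$. No symmetry, smallness or knowledge of the solution is
used. For Schwarzschild, the time $6M$ of \cite{Br} is replaced by any finite
time, and the computed region exhausts the Kruskal manifold.

This is a mathematical result, and we report no runs. The search for patches is
by brute force, the degree of the polynomial cost is very large, and the
constants depend on the compact set. We do not claim that the scheme competes
with production codes in speed.

In section 2 we introduce the tracers and recall the Schwarzschild example.
Section 3 treats the evolution of one patch. Section 4 contains the two
geometric lemmas, and section 5 the adaptive algorithm with its error analysis.
The main theorem and its application to black holes are in section 6, and
section 7 lists open problems.

\section{Vacuum spacetimes and freely falling observers}

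Let $\Sigma$ be a connected open subset of $\R^3$ with smooth data
$(g_{ab},K_{ab})$ that solve the vacuum constraints. We assume neither
completeness nor fall-off. Besides standard causality theory \cite{ON}, we use
three published results.
\begin{itemize}
\item[(F1)] There is a globally hyperbolic vacuum development $\M$ of the data
into which every other one embeds isometrically \cite{CBG,Sb}.
\item[(F2)] There is a smooth function $t$ from $\M$ onto $\R$, with timelike
gradient and increasing to the future, whose level sets are Cauchy surfaces
\cite{BeSa}.
\item[(F3)] If $V\subset\M$ is an achronal spacelike hypersurface, then its
domain of dependence in $\M$ is the maximal development of the data induced on
$V$ \cite[Prop.~2.4]{Ch}.
\end{itemize}
By the {\em analytic case} we mean that $\M$ and the embedding of $\Sigma$ are
real analytic.

On $\Sigma$ we take the frame formed by the future unit normal and the
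Gram--Schmidt orthonormalization of the coordinate vectors. For $x\in\Sigma$
and $v\in\R^3$, boost this frame at $x$ so that its time leg has spatial
components $v$. The {\em tracer} $(x,v)$ is the geodesic tangent to that leg,
together with the parallel transport of the boosted frame. Its {\em clock} $s$
is the proper time from $\Sigma$, of either sign. We call $\lambda=(x,v,s)$ a
{\em label} and write $X(\lambda)$ for the corresponding event. The labels for
which this event exists in $\M$ form an open set $\Lab\subset\R^7$.

\begin{lemma}\label{labels}
The map $X:\Lab\to\M$ is a surjective submersion. If $\mathcal K\subset\M$ is
compact and $v_0<\infty$, then the labels with $|v|\le v_0$ and
$X(\lambda)\in\mathcal K$ form a compact subset of $\Lab$.
\end{lemma}

\begin{proof}
Every inextendible timelike geodesic crosses $\Sigma$ exactly once, and
transversally. The geodesic flow therefore identifies $\Lab$ with the bundle of
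future unit timelike vectors over $\M$, and $X$ is the bundle projection.

Causal curves between $\Sigma$ and $\mathcal K$ lie in a fixed compact set and
have bounded length. Hence any sequence of the labels in question has a
subsequence converging to some $(x,v,s)$ with $x\in\Sigma$. If the tracer
$(x,v)$ did not exist up to clock $s$, it would be inextendible while
imprisoned in that compact set. This is impossible in a globally hyperbolic
spacetime.
\end{proof}

The tracer frames define the solder and connection forms $\theta^\mu$ and
$\omega^\mu{}_\nu$ on $\Lab$, and the components $W^\mu{}_{\nu\kappa\lambda}$ of
the curvature. Here $\mu=0,\dots,3$, and $a,b,i,j$ will run from 1 to 3. We have
$\theta^\mu(\del_s)=\delta^\mu_0$ and $\omega(\del_s)=0$. If $\del$ is one of the
six coordinate vectors for $x$ and $v$, the structure equations become the
Jacobi equations
\begin{equation}\label{jac}
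\del_s\,\theta^\mu(\del)=\omega^\mu{}_0(\del),\qquad
\del_s\,\omega^\mu{}_\nu(\del)=W^\mu{}_{\nu0\kappa}\,\theta^\kappa(\del).
\end{equation}
At $s=0$ the quantities $\theta,\omega,W$ are explicit functions of $v$, of the
initial data, and of derivatives of the data up to second order. These three
quantities are the output of our scheme. They contain the metric of ordinary
geodesic slicing, which is
\begin{equation}\label{gauss}
g_{ij}(s,x)=\eta_{\mu\nu}\,\theta^\mu(\del_{x^i})\,\theta^\nu(\del_{x^j})
\qquad\mbox{at } v=0 .
\end{equation}
At a caustic this matrix degenerates, but $\theta,\omega,W$ remain smooth.

For the Schwarzschild data of \cite{An,Br} we have $\Sigma=\R^3\setminus\{0\}$,
$K_{ab}=0$ and $g_{ab}=\psi^4\delta_{ab}$, where $\psi=1+M/(2\rb)$ and
$\rb=|x|$. Then $\M$ is the Kruskal manifold, and the tracers with $v=0$ define
Novikov coordinates \cite{MTW}. With $r_m=\rb\psi^2$ and $|\xi|<\pi$, the areal
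radius, the clock and the radial metric component are
\begin{gather}
r=\frac{r_m}{2}(1+\cos\xi),\qquad
s=\Big(\frac{r_m^3}{8M}\Big)^{1/2}(\xi+\sin\xi),\nonumber\\
g_{\rb\rb}=\psi^4\Big(\frac{5-\cos\xi}{4}+\frac34\,\xi\tan\frac\xi2\Big)^2 .
\label{nov}
\end{gather}
The tracer from the throat, $r_m=2M$, reaches the singularity at $s=\pi M$. The
scheme makes no use of these formulas.

\section{Spectral code for a single patch}

Within a patch we use Gaussian normal coordinates $(\tau,y)$, and an orthonormal
frame $e_0=\del_\tau$, $e_a=e_a^i\del_i$ that is parallel along $e_0$. Write
$\nabla_{e_a}e_\nu=\Gamma_a{}^\mu{}_\nu e_\mu$, and let $E_{ab}$ and $B_{ab}$ be the
electric and magnetic parts of $W$. The structure equations and the vacuum
Bianchi identities give Friedrich's evolution system \cite{Fr},
\begin{equation}\label{frame}
\begin{aligned}
\del_\tau e_a^i&=-\Gamma_a{}^b{}_0\,e_b^i, &
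\del_\tau\Gamma_a{}^\mu{}_\nu&=W^\mu{}_{\nu0a}-\Gamma_a{}^b{}_0\Gamma_b{}^\mu{}_\nu,\\
\del_\tau E_{ab}&=\epsilon_{cd(a}\,e_c^i\del_iB_{b)d}+\Gamma*W,\quad &
\del_\tau B_{ab}&=-\epsilon_{cd(a}\,e_c^i\del_iE_{b)d}+\Gamma*W .
\end{aligned}
\end{equation}
The terms $\Gamma*W$ are the bilinear connection terms of the covariant
derivatives, and the sign of $B$ is chosen to fit. For
$u=(e_a^i-\delta_a^i,\Gamma,E,B)$ the system reads
\begin{equation}\label{sys}
\del_\tau u=A^i(u)\del_iu+F(u).
\end{equation}
The matrices $A^i$ are symmetric and affine in $u$, and $F$ is a polynomial of
degree two with $F(0)=0$. No characteristic speed exceeds that of light. The
constraints propagate: if the data on an open set come from a vacuum spacetime,
then a smooth solution of (\ref{sys}) defines a vacuum metric in the domain of
dependence of that set \cite{Fr}.

We solve (\ref{sys}) on the torus $[-\pi,\pi]^3$. Call a periodic function {\em
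Gevrey} if its Fourier coefficients are $O(e^{-a|k|^{1/2}})$ for some $a>0$.

\begin{lemma}\label{small}
There is an absolute constant $\eps_0>0$ with the following property. If $\ub_0$
is smooth and periodic, and $\|\ub_0\|_{H^3}\le2\eps_0$, then (\ref{sys}) has a
smooth solution $\ub$ for $|\tau|\le\frac12$, with all components bounded by
$\frac1{100}$. If $\ub_0$ is Gevrey, then so is $\ub(\tau)$, uniformly in $\tau$.
\end{lemma}

\begin{proof}
The first statement is the standard small data result for symmetric hyperbolic
systems \cite{Ka}. For the second we use the method of \cite{Gev}. Let
$m_j(k)=\langle k\rangle^je^{\sigma\langle k\rangle^{1/2}}$ with $0\le\sigma\le1$,
and put $\|u\|_\sigma=\|m_3(D)u\|_{L^2}$. Use the mean value theorem for
$|k-l|\le|l|/2$, and subadditivity of $\langle k\rangle^{1/2}$ otherwise. This gives
\[
|m_3(k)-m_3(l)|\,|l|\le C\big(1+\sigma\langle k\rangle^{1/4}\langle l\rangle^{1/4}\big)
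m_1(k-l)\,m_3(l)+C\,m_3(k-l)\,m_1(l).
\]
Also $\sum m_1(k)|\hat u_k|\le C\|u\|_\sigma$. Take $\sigma=\sigma_0(1-\tau)$ for
$\tau\ge0$, and put $H=\|\langle D\rangle^{1/4}u\|_\sigma$. Symmetry of the $A^i$
and Young's inequality then show that every Fourier--Galerkin approximation
satisfies
\[
\tfrac12\tfrac{d}{d\tau}\|u\|_\sigma^2+\sigma_0H^2\le
C(1+\|u\|_\sigma)\|u\|_\sigma^2+C\sigma_0\|u\|_\sigma H^2 ,
\]
with $C$ independent of $\sigma_0$. Choose $\sigma_0>0$ so small that
$\|\ub_0\|_{\sigma_0}\le3\eps_0$. If $\eps_0$ is small, the last term is absorbed
on the left and $\|u\|_\sigma$ stays bounded. The bound passes to the limit, and
negative times are treated in the same way.
\end{proof}

To handle both cases at once, we call a quantity {\em negligible} if it is
$O(N^{-k})$ for every $k$. In the analytic case we require it to be
$O(e^{-a\sqrt N})$ for some $a>0$. Multiplication by a fixed power of $N$
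preserves either property.

We use tensor product Chebyshev interpolation of degree $N$ on boxes, and
trigonometric interpolation of degree $N$ on the torus. For a fixed smooth
function the interpolation error is negligible in each $C^k$ norm. In the
analytic case this holds for analytic functions on the box and for Gevrey
functions on the torus. Errors in the nodal values are amplified in $C^k$ by at
most a power of $N$ \cite{CHQZ}.

All ordinary differential equations are integrated by the Taylor method of order
$N$ with step $N^{-3}$. Two types occur.
\begin{itemize}
\item The Galerkin truncation of (\ref{sys}) is quadratic, with coefficients of
size $O(N)$ in the $\ell^1$ norm of the Fourier coefficients.
\item The equations of section 5 have coefficients built from bounded
polynomials of degree $N$ on a box. By Bernstein's inequality these change only
slightly within a complex distance $cN^{-2}$, for small $c$.
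\end{itemize}
In both cases the solution through a bounded state is holomorphic and bounded in
a time disc of radius $cN^{-2}$. By Cauchy's estimates, the continuous piecewise
polynomial produced by the method then satisfies the equation up to a defect
$O(2^{-N})$.

The patch code is now simple. Given a trigonometric polynomial $U_0$ of degree
$N$, integrate
\[
\del_\tau U=\Pi_N\big[A^i(U)\del_iU+F(U)\big],\qquad |\tau|\le\tfrac14,
\]
where $\Pi_N$ is the Fourier truncation. Then store the Chebyshev interpolant of
$U$ on the box
\[
Q=\{|\tau|\le\tfrac14,\ |y|\le\tfrac32\}.
\]
Here and below $|y|$ denotes the maximum norm.

\begin{lemma}\label{solver}
Let $\ub_0$ be as in Lemma \ref{small}. In the analytic case assume also that
$\ub_0$ is Gevrey and $\ub$ is analytic on $Q$. If $\|U_0-\ub_0\|_{L^2}$ is
negligible, then the stored polynomial differs negligibly from $\ub$ in each
$C^k(Q)$.
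\end{lemma}

\begin{proof}
Put $u_N=\Pi_N\ub$ and $d=U-u_N$. As long as $\|d\|_{H^3}\le1$, we have
\[
\del_\tau d=\Pi_N\big[A^i(U)\del_id+(A^i(U)-A^i(u_N))\del_iu_N+F(U)-F(u_N)\big]+\mathcal R .
\]
The remainder $\mathcal R$ comes from the Fourier tail of $\ub$ and the Taylor
defect, and is negligible. Since $\Pi_Nd=d$ and the $A^i$ are symmetric,
$|\del_\tau\|d\|_{L^2}|\le C\|d\|_{L^2}+\|\mathcal R\|_{L^2}$. Hence $\|d\|_{L^2}$
is negligible. So is $\|d\|_{H^3}\le CN^3\|d\|_{L^2}$, and the assumed bound
therefore persists for large $N$. The interpolation estimates finish the proof.
\end{proof}

\section{The geometry of patches}

In this section everything is exact. A {\em candidate} consists of a length
$\rho>0$ and an affine map $y\mapsto\lambda_0+\Lambda y$ from the cube $[-3,3]^3$
to $\R^7$. All 29 parameters are rational. The candidate is a {\em root} if
$v=0$ and $s=0$ on the whole cube. If all its labels lie in $\Lab$, its {\em
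base} is the map $\beta(y)=X(\lambda_0+\Lambda y)$.

Let $\theta_i$ and $\omega_i$ be the values of $\theta$ and $\omega$ on the columns
of $\Lambda$. In units of $\rho$ the induced metric is
$h_{ij}=\rho^{-2}\eta_{\mu\nu}\theta_i^\mu\theta_j^\nu$. Suppose that
$|h_{ij}-\delta_{ij}|\le\frac15$. Then $\beta$ is a spacelike immersion. Let $R(y)$
be the Lorentz matrix that takes the tracer frame to the frame formed by the
future unit normal $n$ and the orthonormalized $\del_i\beta$. In the new frame
\begin{equation}\label{data}
\theta_i'=R^{-1}\theta_i,\qquad\omega_i'=R^{-1}\omega_iR+R^{-1}\del_iR .
\end{equation}
We obtain data $u_0$ for (\ref{sys}) as follows. The matrix $e_a^i$ is the inverse
of $\theta'^a_i/\rho$, the connection is $\Gamma_a=e_a^i\omega'_i$, and the
curvature is $\rho^2W$ transformed by $R$.

Fix a Gevrey cutoff $\chi$, built from $e^{-1/x}$, that equals one for $|y|\le2$
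and is supported in $|y|<3$. A candidate is {\em admissible} if its labels lie in
$\Lab$ and
\[
|h_{ij}-\delta_{ij}|\le\tfrac15,\qquad\|\chi u_0\|_{H^3}\le2\eps_0 .
\]
It is {\em good} if these two quantities are less than $\frac1{20}$ and
$\eps_0/2$, respectively.

For an admissible candidate, let $\ub$ be the periodic solution with data
$\chi u_0$. Causal curves of its metric have $|dy/d\tau|\le\frac32$. The faces of
the double frustum
\[
\Delta=\{|\tau|\le\tfrac14,\ |y|\le2-2|\tau|\}\supset Q
\]
are therefore spacelike. The metric is vacuum on $\Delta$, and in a neighborhood
of each point of $\Delta$ with $\tau\ne0$.

We need to know that this piece of spacetime lies in $\M$. For an embedded
achronal base that follows from (F3). A code cannot see from local data whether a
base is embedded or achronal, so we have to do without these assumptions.

\begin{lemma}[A patch cannot leave $\M$]\label{inside}
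For an admissible candidate, the map $\phi(\tau,y)=\exp_{\beta(y)}(\rho\tau n(y))$
is defined on all of $\Delta$. It is an immersion into $\M$, and the fields
$e,\Gamma,W$ of $\M$ in these coordinates, in units of $\rho$, are those of $\ub$.
\end{lemma}

\begin{proof}
We treat $\tau\ge0$, the other half being its time reverse. Suppose that the claim
holds on $\Delta\cap\{0\le\tau\le\tau_*\}$, as it does for $\tau_*=0$. Then $\phi$
is an immersion on a neighborhood of this compact set. Uniqueness for
(\ref{sys}) in a frustum extends the claim to slightly later times.

Now suppose that the claim holds on $\Delta'=\Delta\cap\{0\le\tau<\tau_*\}$, and
let $q\in\Delta$ have $\tau=\tau_*$. Let $\ell$ be the line $y=\mathrm{const}$ below
$q$. It suffices to show that the geodesic $\phi(\ell)$ extends to $\tau_*$ in
$\M$, since the claim then holds at $\tau_*$ by continuity. Assume that it does
not extend.

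\medskip\noindent
{\em Step 1: sections of the past cone.} The function $f=t\circ\phi$ increases
along future causal curves in $\Delta'$. By (F2) it tends to infinity along
$\ell$. Given a point of $\ell$, all points of $\Delta'$ close enough to $q$ lie in
its future. Hence $f(p)\to\infty$ as $p\to q$ in $\Delta'$.

For $\tau\ge0$, the set $J^-(q)\setminus\{q\}$ lies in $\Delta'$. Choose $c_0$ so
large that $J^-(q)\cap\{f\ge c_0\}$ lies in a convex normal neighborhood of $q$,
away from the base. For $c\ge c_0$, each past causal geodesic from $q$ crosses
$\{f=c\}$ exactly once, and transversally. So
\[
S_c=J^-(q)\cap\{f=c\}
\]
is homeomorphic to a closed 3-ball, whose interior is $S_c\cap I^-(q)$. It shrinks
to $q$ as $c\to\infty$.

\medskip\noindent
{\em Step 2: $\phi$ is injective on $S_c$ for large $c$.} Since $\phi$ is locally
injective and $S_{c_0}$ is compact, distinct but sufficiently close points of
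$S_{c_0}$ have distinct images. Shrinking the ball slightly therefore gives a
continuous map $\kappa:S_{c_0}\to S_{c_0}\cap I^-(q)$ such that
\begin{equation}\label{kappa}
\phi(\kappa(z))=\phi(z)\quad\mbox{implies}\quad\kappa(z)=z .
\end{equation}
Take $c$ so large that the compact set $\kappa(S_{c_0})$ lies in $I^-(p)$ for every
$p\in S_c$.

Let $p_1,p_2\in S_c$ with $\phi(p_1)=\phi(p_2)$. For $z\in S_{c_0}$, consider the
timelike geodesic from $p_1$ to $\kappa(z)$. Its image under $\phi$ lifts to a past
directed geodesic from $p_2$. The lift exists for its whole length, because it
stays in the compact subset $J^-(p_2)\cap\{f\ge c_0\}$ of $\Delta'$. It ends at a
point $b(z)\in S_{c_0}$, which depends continuously on $z$ and satisfies
$\phi(b(z))=\phi(\kappa(z))$.

By Brouwer's theorem, $b(z)=z$ for some $z$. Then (\ref{kappa}) gives
$\kappa(z)=z$. We now have two lifts of one curve with a common end point. They
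coincide, so $p_1=p_2$.

\medskip\noindent
{\em Step 3: maximality.} By compactness, $\phi$ is injective on a connected open
neighborhood $V$ of $S_c$ in $\{f=c\}$. The image $\phi(V)$ lies in a level set of
$t$, so it is achronal and spacelike. The domain of dependence of $V$ in the
patch is a globally hyperbolic vacuum development of $V$. It contains $q$,
because every past inextendible causal curve from $q$ meets $S_c$. By (F3) it
embeds isometrically into $\M$ by a map that extends $\phi|_V$. This map takes
$\ell$ to an extension of $\phi(\ell)$, which is a contradiction.
\end{proof}

We call $Q$, together with $\ub$ and $\phi$, the {\em exact patch} of the
candidate. In the analytic case $\chi u_0$ is Gevrey, and Lemma \ref{inside}
shows that $\ub$ is analytic on $Q$. Thus Lemma \ref{solver} applies. The {\em
core} and the {\em enlarged core} of a patch are
\[
Z=\{|\tau|\le\tfrac18,\ |y|\le\tfrac12\},\qquad
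Z'=\{|\tau|\le\tfrac16,\ |y|\le\tfrac23\}.
\]
We say that the patch {\em covers} the open set $\phi(\mathrm{int}\,Z)$.

The next lemma shows that progress is always possible. The use of the Lorentzian
distance to find a spacelike boundary point is taken from the existence proofs
for the maximal development \cite{CBG,Sb}.

\begin{lemma}[There is always a next patch]\label{next}
Every point of $\Sigma$ is covered by a good root. If $P\subset\M$ is open,
contains $\Sigma$, and is not all of $\M$, then some good candidate has its base
in $P$ and covers a point outside $P$.
\end{lemma}

\begin{proof}
Goodness, the inclusion of the base in an open set, and the covering of a given
point are open conditions on the parameters. We may therefore work with real
parameters.

For $x\in\Sigma$ take the root with center $x$ whose columns are $\rho$ times an
orthonormal basis at $x$. As $\rho\to0$, both $h_{ij}-\delta_{ij}$ and $u_0$ are
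$O(\rho)$ in every $C^k$. This proves the first statement.

For the second, suppose that some $q_0\notin P$ lies to the future of $\Sigma$;
the past is treated in the same way. Choose $q_1\in I^+(q_0)$. On the compact set
$(J^-(q_1)\cap J^+(\Sigma))\setminus P$, the Lorentzian distance $d(\cdot,q_1)$
attains a positive maximum at some point $q$. Since $\Sigma\subset P$, we have
$q\in I^+(\Sigma)$. Let $\gamma$ be a maximizing geodesic from $q$ to $q_1$, and
let $q'$ be a later point of $\gamma$ close to $q$. The function
\[
\zeta(p)=d(q,q')-d(p,q')
\]
is smooth near $q$. If $p$ is near $q$ and $\zeta(p)<0$, the reverse triangle
inequality gives $d(p,q_1)>d(q,q_1)$. Hence $p\in P$.

The geodesic $\gamma$ is part of a tracer. Let $\lambda_q$ be its label at $q$, and
$e_\mu$ its frame there. Then $d\zeta(e_0)=1$ and $d\zeta(e_a)=0$. By Lemma
\ref{labels} there is a matrix $\Lambda_1$ with $dX(\Lambda_1y)=y^ae_a$. Take
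\[
\lambda_0=\lambda_q-(0,0,\rho/16),\qquad\Lambda=\rho\Lambda_1 .
\]
On the base, $\zeta=-\rho/16+O(\rho^2)$, so the base lies in $P$ for small $\rho$.
In every $C^k$ norm we have
\[
\theta_i^\mu/\rho=\delta_i^\mu+O(\rho),\qquad\omega_i=O(\rho),\qquad\rho^2W=O(\rho^2).
\]
Hence $R=1+O(\rho)$ and $u_0=O(\rho)$, and the candidate is good. The central
tracer leaves the base with a velocity within $O(\rho)$ of the normal, and reaches
$q$ after proper time $\rho/16$. Thus $q$ is the image of a point within $O(\rho)$
of $(\tau,y)=(\frac1{16},0)$, which is interior to $Z$.
\end{proof}

\section{Implementing the adaptive atlas}

We now describe the scheme. We count as one operation an exact arithmetic
operation or comparison, or an evaluation of an elementary function. The same
goes for an evaluation of the initial data and their first two derivatives, and
for a test of whether a closed parallelepiped lies in $\Sigma$.

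The data structure is a list of accepted patches, ordered by age. Each patch
stores $\rho$ and its polynomial on $Q$. The {\em nodes} $y_j$ of a candidate are
the $(N+1)^3$ Chebyshev points of $[-3,3]^3$. A patch $\pB$ that is not a root
also stores a {\em link} for each node. The link consists of an older patch
$\pA_j$, the position $w_j$ of the node in $\pA_j$, and the Lorentz matrix $G_j$
that relates the two frames there, $e^{\pA}=e^{\pB}G_j$.

\medskip\noindent
{\em Records.} In a patch, a tracer has a position $z=(\tau,y)$ and a frame
$e_\mu L^\mu{}_\nu$. With $\Gamma(Y)=Y^a\Gamma_a$, and in units of $\rho$, they obey
\begin{equation}\label{geo}
\dot z=L^\mu{}_0\,e_\mu,\qquad\dot L=-\Gamma(L_{\cdot\,0})\,L .
\end{equation}
A {\em record} is a numerical solution of (\ref{geo}) and (\ref{jac}) with the
stored polynomial as coefficients. It is continued in both directions from its
starting state until $|\tau|\ge\frac15$. Its exact counterpart is a {\em passage}:
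a geodesic of the exact patch that $\phi$ maps into the tracer, together with the
exact values of $L,\theta,\omega,W$.

\medskip\noindent
{\em Transfer.} To move a point $z$ near $w_j$ from $\pA=\pA_j$ to $\pB$, we roll
one patch on the other; this is Cartan's development of a curve. Parametrize the
coordinate segment from $w_j$ to $z$ by $[0,1]$, and let $Y$ be the frame
components of its tangent in $\pA$. With all fields in physical units, solve
\begin{equation}\label{roll}
\dot z^{\pB}=(GY)^\mu e_\mu^{\pB},\qquad
\dot G=G\,\Gamma^{\pA}(Y)-\Gamma^{\pB}(GY)\,G ,
\end{equation}
starting from $z^{\pB}=(0,y_j)$ and $G=G_j$. The exact transition function
satisfies these equations, as one sees by differentiating $e^{\pA}=e^{\pB}G$
covariantly. The tracer arrives at the final $z^{\pB}$ with the matrix $GL$. Its
clock, $\theta$ and $\omega$ refer to the tracer itself and are copied unchanged.

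\medskip\noindent
{\em Tracing.} To trace $(x,v)$, go through the list from the oldest patch to the
newest.
\begin{itemize}
\item In a root whose base contains $x$ at a point with $|y|\le1$, start a record
at $(0,y)$, with clock zero and the known initial values.
\item In any other patch, consider each node with $|y_j|\le1$ and each clock tick
$s\in N^{-1}\mathbb Z$ with $|s|\le N$. If some record in $\pA_j$ is within
$N^{-1/2}$ of $w_j$ at clock $s$, transfer the first such record and start a new
record from the result.
\end{itemize}
The label $(x,v,s)$ is {\em served} if some record is in the core of its patch at
clock $s$. The output $\theta,\omega,W$ is read from the first such record in the
{\em oldest} such patch.

\medskip\noindent
{\em Trial of a candidate.} A trial has four steps, and the candidate is rejected
if any of them fails.
\begin{enumerate}
\item Obtain $\theta,\omega,W$ at all nodes. For a root, check that the base lies
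in $\Sigma$ and use the initial data. Otherwise trace the nodes and require that
all of them are served.
\item Require $|h_{ij}-\delta_{ij}|\le\frac1{10}$ at all nodes.
\item Compute $u_0$ at the nodes from (\ref{data}), differentiating the Chebyshev
interpolant of $R$. Interpolate $u_0$, multiply by $\chi$, and let $U_0$ be the
trigonometric interpolant of the product. Require $\|U_0\|_{H^3}\le\eps_0$.
\item Run the code of section 3 and append the patch to the list. The links are
read from the serving records, with $G_j=(LR)^{-1}$.
\end{enumerate}

\noindent
{\em Schedule.} The {\em height} of a candidate is the largest absolute value
among the numerators and denominators of its parameters. In round $n=1,\dots,N$
we try, in a fixed order, all candidates of height at most $n$. A trial does
nothing if its candidate has already been accepted. Any record or trial is
abandoned if it meets an undefined operation, or if one of its integrations
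exceeds $N^3$ steps.

\medskip
There are $O(N^{58})$ candidates and $O(N^{59})$ trials. Each trial traces
$O(N^3)$ tracers, and each tracer has $O(N^5)$ records per patch. A Taylor step
needs a polynomial amount of power series arithmetic. The whole computation
therefore takes $O(N^p)$ operations, with an absolute constant $p$.

The list of accepted patches may depend on $N$. However, the exact patch of a
candidate does not depend on how its data were obtained, and a fixed number of
trials has only finitely many outcomes. These two facts make the following
induction possible.

\begin{proposition}\label{ind}
Fix a number $i$ of trials and a bound $v_0$. For all sufficiently large $N$ the
following statements hold, uniformly for tracers with $|v|\le v_0$.
\begin{itemize}
\item[(i)] Every candidate accepted in the first $i$ trials is admissible. Its
polynomial has negligible error in each $C^k(Q)$, and its links have negligible
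error.
\item[(ii)] Every record in these patches differs negligibly from a passage of its
tracer.
\item[(iii)] In these patches, every passage that meets $Z'$ is approximated in
this sense by a record.
\item[(iv)] Suppose that the candidate of trial $i$ is good, and that it is a root
or its base is covered by patches accepted earlier. Then it is on the list after
trial $i$.
\end{itemize}
\end{proposition}

\begin{proof}
We use induction on $i$, for all $v_0$ at once. It suffices to fix one outcome of
the earlier trials and to consider those $N$ for which it occurs. Records in a
patch depend only on that patch and on older ones, so only the new patch $\pB$
has to be examined. If $\pB$ is a root, the nodal values and the starting states
are exact, and the parts below about serving and transfer are not needed.

\medskip\noindent
{\em The trial.} The labels of the candidate have bounded $v$. By (ii) for the
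older patches, every served node belongs to $\Lab$, and its event lies in the
compact union of the sets $\phi_{\pA}(Q)$. By Lemma \ref{labels}, the served nodes
thus lie in a compact subset of $\Lab$ that is independent of $N$. The nodes become
dense in the cube. Hence the candidate is rejected for large $N$ unless all its
labels lie in $\Lab$.

Assume that they do, and that all nodes are served. By (ii), the nodal values have
negligible error. If $|h_{ij}-\delta_{ij}|>\frac15$ somewhere, step 2 fails for
large $N$. Otherwise $R$ and $u_0$ are smooth, and analytic in the analytic case.
The interpolation estimates then show that $U_0-\chi u_0$ is negligible in $H^3$.
If $\|\chi u_0\|_{H^3}>2\eps_0$, step 3 fails for large $N$. So for large $N$ an
accepted candidate is admissible. Lemmas \ref{solver} and \ref{inside} give the
accuracy of its polynomial, and (ii) gives that of its links. This proves (i).

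A good candidate passes steps 2 and 3 for large $N$, provided that its nodes are
served. If its base is covered by older patches, then by compactness it is
contained in the images of fixed compact subsets of their open cores. By (iii)
for the older patches, every node is then served. This proves (iv).

\medskip\noindent
{\em Accuracy of records.} By Lemma \ref{labels}, the clock and the values of
$L,\theta,\omega,W$ are bounded on all the passages under consideration. The maps
$\phi$ are finitely many local isometries, up to their constant scales, on a
compact set. There is thus a radius independent of $N$ on which each of them is
injective. There is also a radius independent of $N$ and $j$ on which the
transition $\phi_{\pB}^{-1}\circ\phi_{\pA_j}$ is defined around the exact link
point. The transition and its inverse have bounded derivatives there. For large
$N$ the distance $N^{-1/2}$ is smaller than these radii.

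The numerical problem (\ref{roll}) differs from the exact one by negligible errors
in the coefficients, in the starting values and in the end point $z$, and by the
Taylor defect. Gronwall's inequality, with the Lipschitz constants of the exact
fields, shows that the transferred state has negligible error.

The corresponding passage starts within $o(1)$ of $\{\tau=0,\ |y|\le1\}$. While
$|\tau|\le\frac15+o(1)$ it stays in $|y|\le\frac{13}{10}+o(1)$, which is inside
$Q$. Since $\dot\tau\ge1$, it crosses this range in fewer than $N^3$ steps.
Gronwall's inequality for (\ref{geo}) and (\ref{jac}) now gives (ii).

\medskip\noindent
{\em Existence of records.} A passage that meets $Z'$ crosses $\tau=0$ at a point
with
\[
|y|\le\tfrac23+\tfrac32\cdot\tfrac16=\tfrac{11}{12}.
\]
If $\pB$ is a root, the crossing is the starting event of the tracer, and a record
is started there.

Otherwise there is a node $y_j$ within $O(1/N)$ of the crossing, and $|y_j|\le1$
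for large $N$. The inverse transition takes this part of the passage to a passage
in $\pA_j$ that comes within $O(1/N)$ of $w_j$. Since $w_j\in Z$, that passage
meets $Z'$, and it has a record by induction. At the clock tick nearest to the
crossing, the record is within $O(1/N)<N^{-1/2}$ of $w_j$. So a transfer takes
place at this tick and this node.

The algorithm may select a different record for the transfer. By (ii), that record
approximates a point near $w_j$ with the same image $X(x,v,s)$. By local
injectivity it is the same point. The new record in $\pB$ therefore approximates
the given passage, which proves (iii).
\end{proof}

\section{Convergence, and geodesically sliced black holes}

We can now assemble the main result.

\begin{theorem}
Let $(g_{ab},K_{ab})$ be smooth vacuum data on a connected open set
$\Sigma\subset\R^3$, with maximal development $\M$. The scheme of section 5 takes
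$O(N^p)$ operations, where $p$ is an absolute constant, and has the following
properties.
\begin{itemize}
\item[(a)] For each $n$ and all large $N$, every patch accepted in the first $n$
rounds agrees with a Gaussian normal coordinate patch immersed in $\M$, up to a
negligible error in each $C^k$.
\item[(b)] For each compact $\mathcal K\subset\M$ there is an $n$ such that, for
all large $N$, the patches of the first $n$ rounds cover $\mathcal K$.
\item[(c)] For each compact subset of $\Lab$ and all large $N$, every label in the
subset is served, and the error of the output $\theta,\omega,W$ is uniformly
negligible.
\end{itemize}
Here negligible means $O(N^{-k})$ for every $k$, and $O(e^{-a\sqrt N})$ for some
$a>0$ in the analytic case.
\end{theorem}

\begin{proof}
The operation count was given in section 5. Part (a) is Proposition
\ref{ind}(i) together with Lemma \ref{inside}.

For (b), call a candidate {\em safe} if there is an $n$ such that, for all large
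$N$, it is accepted within the first $n$ rounds. Let $P$ be the open set covered by
the safe candidates. Good roots are safe by Proposition \ref{ind}(iv), so
$\Sigma\subset P$ by Lemma \ref{next}.

If $P\ne\M$, Lemma \ref{next} provides a good candidate that has its base in $P$
and covers a point outside $P$. The base is compact, so finitely many safe
candidates cover it. Choose a round that is later than the rounds belonging to
these candidates, and larger than the height of the new one. By Proposition
\ref{ind}(iv), the new candidate is on the list after that round for all large $N$.
It is therefore safe, which contradicts the definition of $P$. Hence $P=\M$, and
any compact set is covered by finitely many safe candidates.

For (c), apply (b) to the image of the given labels under $X$. By compactness and
Proposition \ref{ind}(iii), each of the labels is served by a patch from the first
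$n$ rounds when $N$ is large. The output is read from the oldest serving patch,
which then also belongs to these rounds. Proposition \ref{ind}(ii) bounds its
error.
\end{proof}

At a given resolution the patches of late rounds may well be inaccurate. The
preference for the oldest patch keeps them from spoiling what has already been
computed. This is why a single limit $N\to\infty$ suffices.

On a fixed compact set, an accuracy $\eps$ costs $O(\eps^{-\delta})$ operations for
every $\delta>0$. In the analytic case it costs $O(\log^{2p}(1/\eps))$ operations.
The domain of convergence is the largest one can ask for, since $\M$ is all that
the data determine by Cauchy evolution.

Let us return to the problem of \cite{Br}. Kruskal spacetime is analytic. Fix any
$T<\infty$, any $r_0>0$, and any compact interval of radii $\rb>0$. By (\ref{nov}),
the labels $(x,0,s)$ with $\rb$ in this interval, $0\le s\le T$ and $r\ge r_0$ form
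a compact subset of $\Lab$. The theorem and (\ref{gauss}) give
\begin{equation}\label{schw}
\big|g_{ij}^{(N)}(s,x)-g_{ij}(s,x)\big|\le Ce^{-a\sqrt N}
\end{equation}
on this set, for all large $N$ and all six cartesian components. The quantity
followed in \cite{Br} up to about $6M$ is $g_{\rb\rb}$ on the horizon $r=2M$. It is
covered by (\ref{schw}) up to any time $T$. So is the interior of the hole, down to
any radius $r_0$. The unbounded radial stretching in (\ref{nov}) never appears in
the fields of a patch, because it is absorbed in the matrix $\Lambda$.

The crash test also becomes a convergence statement. For a given tracer, let $s_*$
be its future lifetime in $\M$. Let $s_{n,N}$ be the supremum of the clock values
that are served by the first $n$ rounds. For fixed $n$ and large $N$, Proposition
\ref{ind}(ii) and Lemma \ref{labels} confine these values to a fixed compact part
of the tracer. Conversely, the proof of (c) shows that every clock value in
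$[0,s_*)$ is served once $n$, and then $N$, is large. Hence
\[
\lim_{n\to\infty}\liminf_{N\to\infty}s_{n,N}
=\lim_{n\to\infty}\limsup_{N\to\infty}s_{n,N}=s_* .
\]
For the tracer at rest at the throat, this limit is $\pi M$.

Nothing in the scheme is special to Schwarzschild. For the two-ended Kerr data, the
computed region exhausts the spacetime up to the Cauchy horizon. For
Brill--Lindquist data \cite{BL} with any number of black holes, it exhausts the
whole development, including any mergers. No conjecture about the outcome of the
evolution is needed. The normal geodesics from $\Sigma$ may focus on the way, but
the theorem holds on both sides of a caustic and on the caustic itself.

\section{Conclusions and outlook}

The suggestion in \cite{Br} that adaptive patches can overcome the defects of
geodesic slicing is correct, and it holds for arbitrary smooth vacuum data on a
domain in $\R^3$. Nearly flat patches, connected by freely falling tracers,
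converge with spectral accuracy on the entire maximal development. Focusing is
overcome by starting new patches. Singularities need no special treatment, because
a patch that is nearly flat cannot reach the edge of the development.

Three problems remain. First, we have not estimated how the constants grow with
the compact set, so (\ref{schw}) is not uniform in $T$. Second, the scheme does not
tell the user when $N$ is large enough for a given round; this calls for a
posteriori error bounds. Third, the enumeration of all candidates is very wasteful.
Proposition \ref{ind} holds for any fixed sequence of trials, and the full list is
needed only to guarantee that everything is eventually covered. A practical code
could thus keep the tracers and the flatness test, and propose only a few well
chosen patches at the edge of the region already computed.

\end{document}
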